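# On Elliptic Lattice Systems of Arbitrary Rank, their Determinantal Solution and Commuting Differential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic $N\times N$ Lax scheme of Delice, Nijhoff and Yoo-Kong has a spin-zero class, which gives Adler's lattice equation for $N=2$ and has been analysed in part for $N=3$. We resolve its compatibility conditions for every $N$, obtaining an explicit birational system on the point-line flags of $\mathbb P^{N-1}$. Its staircase initial value problem is solved by determinants, for generic data and in any lattice dimension. Multidimensional consistency and a quadratic bound on degree growth follow, and the same results hold for the Landau-Lifschitz class. We also determine which solutions come from Darboux transformations of commuting differential operators of rank $N$. For $N=3$ this shows that the conjectured link with Mokhov's system holds precisely on an invariant subsystem, given by one equation per edge.

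## 1 Introduction

Adler [1] found the lattice equation now called Q4 by composing two Bäcklund transformations of the Krichever-Novikov (KN) equation [9]. In terms of the Weierstrass $\sigma$-function its 3-leg form [2] is

$$
\frac{\sigma(\tilde\xi-\xi+\alpha)\,\sigma(\tilde\xi+\xi-\alpha)}{\sigma(\tilde\xi-\xi-\alpha)\,\sigma(\tilde\xi+\xi+\alpha)}\;
\frac{\sigma(\hat\xi-\xi-\beta)\,\sigma(\hat\xi+\xi+\beta)}{\sigma(\hat\xi-\xi+\beta)\,\sigma(\hat\xi+\xi-\beta)}
=\frac{\sigma(\hat{\tilde\xi}-\xi-\gamma)\,\sigma(\hat{\tilde\xi}+\xi+\gamma)}{\sigma(\hat{\tilde\xi}-\xi+\gamma)\,\sigma(\hat{\tilde\xi}+\xi-\gamma)} . \tag{1.1}
$$

Here $\xi=\xi(n,m)$, a tilde and a hat denote the unit shifts in $n$ and $m$, the constants $\alpha,\beta$ are the lattice parameters, and $\gamma=\beta-\alpha$.

Delice, Nijhoff and Yoo-Kong [6] obtained (1.1) from the $2\times2$ member of an $N\times N$ Lax scheme built on the Lamé function

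$$
\Phi_z(x)=\frac{\sigma(x+z)}{\sigma(x)\,\sigma(z)} . \tag{1.2}
$$

The scheme has two classes. In the Landau-Lifschitz (LL) class they derived an implicit 7-point equation for every $N$, by an interpolation argument from [14]. Its Lagrangian is given in [13], and Zabrodin and Zotov [18] derived such equations from elliptic families of solutions of the fully discrete Toda lattice.

The main result of [6] concerns the other class, called spin-zero or of KN type. For $N=3$, an elimination by Cayley's hyperdeterminant led to three candidate systems. Two were written in $\sigma$-functions, and the third was left in terms of unevaluated determinants. A rational form and the compatibility with the constraint $\sum\xi_l=0$ were left open. The authors conjectured that the rank 3 system is a discrete analogue of Mokhov's system [11]. We know of no later resolution of this class for $N\ge3$. A rank 3 analogue of the non-elliptic equation Q3 was recently constructed by other means [17].

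In this paper we treat all ranks at once. Section 2 reduces the scheme to one identity between elliptic functions, and section 3 gives its rational form. There we also show that the two $\sigma$-function systems of [6] have no nondegenerate solutions with $\sum\xi_l=0$. Section 4 solves the initial value problem in closed form. Section 5 characterises the solutions that come from commuting operators, and so decides the conjecture in the sense in which (1.1) is the analogue of the KN equation.

## 2 Resolution of the Elliptic Lax Scheme

Let $\Lambda$ be the period lattice, and write $\equiv$ for congruence modulo $\Lambda$. Let $N\geq2$, and let $\xi_1,\dots,\xi_N$ be functions on $\mathbb Z^2$ with $\sum_l\xi_l=0$. Put

$$
x_l=\xi_l-n\alpha-m\beta,\qquad X=\{x_1,\dots,x_N\},\qquad a=N\alpha,\quad b=N\beta ,
$$

and assume throughout that $a,\,b,\,a-b\not\equiv0$. With spectral parameter $z$, the scheme of [6] is

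$$
\hat L_zM_z=\tilde M_zL_z,\qquad (L_z)_{ij}=\Phi_z(\tilde x_i-x_j)\,h_j,\qquad (M_z)_{ij}=\Phi_z(\hat x_i-x_j)\,k_j . \tag{2.1}
$$

We call a configuration *nondegenerate* if no $h_j$ or $k_j$ vanishes, and on each plaquette the $4N$ points of $X,\tilde X,\hat X,\hat{\tilde X}$ are distinct modulo $\Lambda$. The Frobenius formula [6, Appendix B] then gives

$$
\det L_z=C\,\frac{\sigma(z-a)}{\sigma(z)},\qquad C\neq0\ \text{ independent of } z. \tag{2.2}
$$

We encode the variables at a vertex by functions of an auxiliary variable $x$:

$$
\tau(x)=\prod_l\sigma(x-x_l),\qquad f(x)=\sum_lh_l\,\zeta(x-x_l),\qquad s=\frac1N\sum_lh_l . \tag{2.3}
$$

The spin-zero class is $s=0$, which means that $f$ is elliptic. The LL class is $s\ne0$.

Let $W_c$ be the $N$-dimensional space of entire functions with the same multipliers under $\Lambda$ as $\sigma(x)^{N-1}\sigma(x+c)$. Thus $\tau\in W_{na+mb}$. A nonzero element of $W_c$ has $N$ zeros modulo $\Lambda$, with sum $\equiv-c$. This gives the following interpolation property.

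**(I)** *Let $\tau\in W_c$ have simple zeros $X$. If $c'\not\equiv c$, evaluation on $X$ is an isomorphism $W_{c'}\to\mathbb C^N$. An element of $W_c$ that vanishes at $N-1$ points of $X$ is a multiple of $\tau$.*

Put $\varphi(x)=\sum_lk_l\zeta(x-x_l)$ and $\rho_j=k_j/h_j$. Apply the addition formula

$$\Phi_z(x)\Phi_z(y)=\Phi_z(x+y)\,[\zeta(z)+\zeta(x)+\zeta(y)-\zeta(z+x+y)]$$

to (2.1) and separate the terms that depend on $z$. As in [6], (2.1) becomes

$$
\rho_j\sum_l\hat h_l=\sum_l\tilde k_l,\qquad
\rho_j\big[\hat f(\hat{\tilde x}_i)-\hat f(x_j)\big]=\tilde\varphi(\hat{\tilde x}_i)-\tilde\varphi(x_j)\qquad(i,j=1,\dots,N). \tag{2.4}
$$

In the LL class the first relation makes $\rho_j$ independent of $j$. In the spin-zero class it is empty, but Abel's theorem leads to the same conclusion.

**Theorem 2.1.** *In both classes, a nondegenerate solution of (2.1) has $k_j=\rho h_j$ with $\rho$ independent of $j$. Nondegenerate fields $(\xi,h)$ extend to such a solution if and only if, on every plaquette,*

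$$
F:=\frac{\tau\,\hat{\tilde\tau}}{\tilde\tau\,\hat\tau}=c_0+c_1\tilde f+c_2\hat f \tag{2.5}
$$

*for some $c_0,c_1,c_2$ independent of $x$.*

*Proof.* If $\hat s\neq0$, the first relation in (2.4) gives $\rho_j=\rho$. If $\hat s=0$, then $\hat f$ is elliptic with $N$ simple poles $\hat X$. It cannot take the same value at all points of $\hat{\tilde X}$, since $\sum\hat x_l-\sum\hat{\tilde x}_l=a\not\equiv0$. Choose $i,i'$ at which its values differ, and subtract the corresponding equations (2.4). This gives

$$
\rho_j=\frac{\tilde\varphi(\hat{\tilde x}_i)-\tilde\varphi(\hat{\tilde x}_{i'})}{\hat f(\hat{\tilde x}_i)-\hat f(\hat{\tilde x}_{i'})},
$$

which again does not depend on $j$.

Now (2.4) says that $\rho\hat f-\tilde\rho\tilde f$ is elliptic and takes one value $c$ at the $2N$ points of $X\cup\hat{\tilde X}$. Its poles are the $2N$ simple poles $\tilde X\cup\hat X$. It therefore equals $c$ plus a nonzero multiple of $F$, which is (2.5).

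Conversely, (2.5) forces $c_1c_2\neq0$, because $F$ has poles on both $\tilde X$ and $\hat X$. Solve $\tilde\rho/\rho=-c_1/c_2$ along each row and set $k=\rho h$. Then $\rho\hat f-\tilde\rho\tilde f$ is elliptic and constant on $X\cup\hat{\tilde X}$, which is (2.4). ∎

Equation (2.5) says that $\hat h$ and $\tilde h$ are proportional to the vectors of residues of $F$ on $\hat X$ and on $\tilde X$. These residues are the quantities $H_l$ and $K_l$ used in [6] for the LL class. In particular

$$
H_l=\frac{\prod_k\sigma(\hat\xi_l-\hat{\tilde\xi}_k+\alpha)\,\sigma(\hat\xi_l-\xi_k-\beta)}{\prod_k\sigma(\hat\xi_l-\tilde\xi_k-\gamma)\,\prod_{k\ne l}\sigma(\hat\xi_l-\hat\xi_k)} .
$$

Each vertex thus receives its vector $h$ from two plaquettes, and comparing the two eliminates $h$.

**Corollary 2.2.** *In terms of $\xi$ alone, the spin-zero system of rank $N$ consists of the quad-equation*

$$
H_1+\dots+H_N=0 \tag{2.6}
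$$

*together with the 7-point equation of the LL class. The latter states that*

$$
\frac{\tau_{n+1,m}\,\tau_{n,m-1}\,\tau_{n-1,m+1}}{\tau_{n,m+1}\,\tau_{n-1,m}\,\tau_{n+1,m-1}}\quad\text{takes the same value at all zeros of }\tau_{n,m}. \tag{2.7}
$$

**Remark 1.** If the constraint $\sum\xi_l=0$ is dropped, (2.2) holds with $a=\sum(x_l-\tilde x_l)$, and likewise for $b$. The determinant of (2.1) gives $\{\hat a,b\}\equiv\{a,\tilde b\}$. As long as $a\not\equiv b$, it follows that modulo $\Lambda$ the quantity $a$ depends only on $n$, and $b$ only on $m$. So the constraint just selects constant lattice parameters.

## 3 Rational form of the lattice systems

Equation (2.5) depends on $(\tau,f)$ only up to $\tau\to c\tau$ and $f\to c'f+c''$. We call such a class the *field* at a vertex, and normalise $s$ to be $0$ or $1$. Write

$$f\tau=v+s\tau',$$

where the prime is $d/dx$. Then $v$ lies in the same space $W_c$ as $\tau$. For $s=0$ the field is the flag $\langle\tau\rangle\subset\langle\tau,v\rangle$, that is, a point on a line in $\mathbb P^{N-1}$. It has $2N-3$ components.

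After renormalising $\hat f$, equation (2.5) reads $\mu F=\tilde f-\hat f$ with a constant $\mu\neq0$. Hence $\tilde s=\hat s$. Calling this value $s$, we get

$$
\mu\,\tau\,\hat{\tilde\tau}=\tilde v\,\hat\tau-\tilde\tau\,\hat v+s\,(\tilde\tau'\hat\tau-\tilde\tau\,\hat\tau') . \tag{3.1}
$$

To pass to coordinates, take $\Lambda=\mathbb Z+\omega\mathbb Z$ and set

$$
\theta_j(y)=\sum_{r\in j+N\mathbb Z}e^{\pi i\omega r^2/N+2\pi iry},\qquad
\Theta_\ell(y)=\sum_{r\in\ell+2N\mathbb Z}e^{\pi i\omega r^2/2N+2\pi iry}.
$$

Multiplying two series and summing over $r+r'$ and $r-r'$ gives the classical formula

$$
\theta_j(y+\delta)\,\theta_k(y-\delta)=\sum_{\ell\in\mathbb Z_{2N},\ \ell=j+k\bmod N}\Theta_\ell(y)\,\Theta_{2j-\ell}(\delta).
$$

For a fixed quadratic polynomial $\mathcal P$, the functions $e^{\mathcal P(y)}\theta_j(y)$, $j\in\mathbb Z_N$, with $y=x+n\alpha+m\beta+\frac{1+\omega}2$, form a basis of $W_{na+mb}$. Let $u_j$ and $v_j$ be the coordinates of $\tau$ and $v$ in this basis. In (3.1) the factors $e^{\mathcal P}$ only rescale $\mu$ and add a multiple of $\hat\tau$ to $\hat v$, which does not change the field. So the system is

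$$
\mu\sum_{j\in\mathbb Z_N}\Theta_{2j-\ell}\big(\tfrac{\alpha+\beta}2\big)\,\hat{\tilde u}_j\,u_{\ell-j}
=\sum_{j\in\mathbb Z_N}\Big[\Theta_{2j-\ell}\big(\tfrac{\alpha-\beta}2\big)\big(\tilde v_j\hat u_{\ell-j}-\tilde u_j\hat v_{\ell-j}\big)+s\,\Theta'_{2j-\ell}\big(\tfrac{\alpha-\beta}2\big)\,\tilde u_j\hat u_{\ell-j}\Big] \tag{3.2}
$$

for $\ell\in\mathbb Z_{2N}$. This is the rational form of both classes.

Given $\tau$, $(\tilde\tau,\tilde f)$ and $\hat{\tilde\tau}$, these are $2N$ linear equations for the $2N$ unknowns $\hat u_j,\hat v_j$. Setting $x=\tilde x_i$ in (3.1) gives

$$
\hat\tau(\tilde x_i)=\mu\,\frac{\tau(\tilde x_i)\,\hat{\tilde\tau}(\tilde x_i)}{\tilde h_i\,\tilde\tau'(\tilde x_i)} . \tag{3.3}
$$

By (I) this determines $\hat\tau$, and then (3.1) determines $\hat v$. The linear system is therefore nonsingular whenever $\tilde\tau$ has simple zeros and all $\tilde h_i\ne0$. We call the replacement of $(\tilde\tau,\tilde f)$ by $(\hat\tau,\hat f)$ a *flip*.

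**Proposition 3.1.** *In each class the flip is birational, and for generic data it produces a nondegenerate plaquette.*

The proof is in Appendix A.

### 3.1 Case N=2

For $s=0$ the flag is a point of $\mathbb P^1$, and $h\propto(1,-1)$. The system reduces to $H_1+H_2=0$, which is Adler's equation by [6, Remark 2].

### 3.2 Case N=3

For $s=0$ the field is a complete flag in $\mathbb C^3$, and (3.2) consists of six equations. The three candidate systems of [6, section 3.2] are case i), where the hyperdeterminant vanishes, and the two alternatives of Proposition 3.4 there. Each is imposed for $j=1,2,3$.

**Proposition 3.2.** *With $\sum\xi_l=0$, neither case i) nor the first alternative has a nondegenerate solution.*

*Proof.* Under the constraint, the equations of case i) say that $\xi_1,\xi_2,\xi_3$ are zeros of

$$
C\,\sigma(y-\hat{\tilde\xi}_2+\beta-2\alpha)\,\sigma(y-\hat{\tilde\xi}_1+\alpha-2\beta)-\sigma(y-\hat{\tilde\xi}_1+\beta-2\alpha)\,\sigma(y-\hat{\tilde\xi}_2+\alpha-2\beta),
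$$

where $C$ does not depend on $j$. This is a theta function of order two in $y$. At $y=\hat{\tilde\xi}_2-\beta+2\alpha$ it equals $-\sigma(\hat{\tilde\xi}_2-\hat{\tilde\xi}_1)\,\sigma(a-b)\ne0$, so it has only two zeros.

In the notation of [6], $\sum_lA_{ilj}\hat h_l=\pm[\hat f(\hat{\tilde x}_i)-\hat f(x_j)]$. The first alternative therefore says that $\hat f(\hat{\tilde x}_3)=\hat f(x_j)$ for $j=1,2,3$. An elliptic function of order three cannot take one value at four points. ∎

The remaining alternative is Cramer's rule applied to (2.4). On a nondegenerate solution its two ratios of $3\times3$ determinants, where defined, are simply $H_1/H_2$ and $K_1/K_2$.

## 4 Determinantal solution of the initial value problem

We now impose (2.5) on all plaquettes of a box in $\mathbb Z^d$, $d\ge2$. The parameters $a_1,\dots,a_d$, which replace $a,b$, are nonzero and distinct modulo $\Lambda$, and $\tau_{\mathbf n}\in W_{\mathbf n\cdot\mathbf a}$.

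A *staircase* is a path $0=\mathbf n_0,\mathbf n_1,\dots,\mathbf n_J$ of positive unit steps that uses every direction. It spans the box $B=\{0\le\mathbf n\le\mathbf n_J\}$. Let $z_q$ be the parameter of the $q$-th step, and put $c_p=z_1+\dots+z_p$. The initial data are fields $(\tau_p,f_p)$ at the vertices $\mathbf n_p$, with zeros $X_p=\{x_{p,j}\}$ and residues $h_{p,j}$. The values $s_p\in\{0,1\}$ are fixed beforehand, and "generic" refers to the remaining data.

Let $L_p=\big(\Phi_z(x_{p,i}-x_{p-1,j})\,h_{p-1,j}\big)$ be the Lax matrix of the $p$-th step. Define

$$
\psi^q_p(x)=\operatorname*{res}_{z=z_q}\ \sum_j\Phi_z(x-x_{p,j})\,h_{p,j}\,\big(L_{p+1}^{-1}\cdots L_q^{-1}\big)_{j1}\quad(0\le p<q),\qquad \psi^q_p=0\quad(p\ge q). \tag{4.1}
$$

For $\mathbf n\in B$, let $S\subset\{1,\dots,J\}$ consist of the first $n_i$ steps in direction $i$, for each $i$, and let $\nu=|S|$. With the columns $\Psi_p=(\psi^q_p)_{q\in S}$, put

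$$
\Delta_{\mathbf n}=|\Psi_0,\dots,\Psi_{\nu-2},\Psi_{\nu-1}|,\qquad \Delta^*_{\mathbf n}=|\Psi_0,\dots,\Psi_{\nu-2},\Psi_\nu| ,
$$

and $\Delta_0=1$, $\Delta_0^*=0$.

**Theorem 4.1.** *For generic data on the staircase, (2.5) has exactly one nondegenerate solution on $B$, namely*

$$
\tau_{\mathbf n}=\tau_0\,\Delta_{\mathbf n},\qquad f_{\mathbf n}=f_\nu-\frac{\Delta^*_{\mathbf n}}{\Delta_{\mathbf n}} . \tag{4.2}
$$

*It has $s_{\mathbf n}=s_\nu$. In particular, spin-zero data give a spin-zero solution, with $\sum\xi_l=0$ at every vertex.*

The pole ansatz in (4.1) is the one used for elliptic families in [3, 18]. Casorati determinants for the discrete KP equation appear in [16], and the use of such minors to follow flips goes back to [4]. The point here is to find rows that reproduce arbitrary generic data and keep $\tau$ of order $N$.

*Proof.* We may assume that the sets $X_p$ are pairwise disjoint modulo $\Lambda$. For a solution of $\chi_p=L_p\chi_{p-1}$ put

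$$\psi_p[\chi]=\sum_j\Phi_z(x-x_{p,j})\,h_{p,j}\,\chi_{p,j}\in\tau_p^{-1}W_{c_p+z}.$$

Let $\chi^q$ be the solution whose value at $p=q$ is the first unit vector $\mathbf e_1$. Then $\psi^q_p=\operatorname{res}_{z_q}\psi_p[\chi^q]$ for all $p$.

*i) Poles.* The linear problem says that $\chi_{p,i}=\psi_{p-1}[\chi](x_{p,i})$. Hence

$$
\Psi_p-f_p\Psi_{p-1}\quad\text{is regular on }X_p+\Lambda . \tag{4.3}
$$

A column operation now shows that $\Delta$ is regular on $X_p$ for $1\le p\le\nu-1$. The same operation applies to $\Delta^*$ for $1\le p\le\nu-2$, and $\Delta^*$ does not contain $\Psi_{\nu-1}$. On $X_\nu$, $\nu\ge1$, the determinant $f_\nu\Delta-\Delta^*$ is regular, because its last column is $f_\nu\Psi_{\nu-1}-\Psi_\nu$. Only simple poles on $X_0$ remain. So $\tau_0\Delta$ and $\tau_0(f_\nu\Delta-\Delta^*)$ are entire.

*ii) Multipliers.* Fix a direction $i$. Let $\mathcal N_p$ be the space of solutions $\chi$, meromorphic near $z=a_i$, for which $\chi_p$ is holomorphic at $a_i$. Then $\mathcal N_0\subset\mathcal N_1\subset\cdots$. By (2.2), $\mathcal N_q/\mathcal N_{q-1}$ is zero unless step $q$ has direction $i$. In that case it is one-dimensional and is annihilated by $z-a_i$.

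This quotient is spanned by $\chi^q$. Indeed, the image of $L_q(z_q)$ consists of the values on $X_q$ of functions in $\tau_{q-1}^{-1}W_{c_q}$, and by (I) it does not contain $\mathbf e_1$.

Shift $x$ by a period, under which $\zeta$ increases by $\eta$. Then $\Phi_z$ is multiplied by $e^{\eta z}$. The solution $(e^{\eta z}-e^{\eta z_q})\chi^q$ lies in $\mathcal N_{q-1}$. Modulo $\mathcal N_0$, which contributes no residue, it is a constant linear combination of the $\chi^{q'}$ with $q'<q$ in the same direction. If $q\in S$, all these $q'$ belong to $S$.

The rows therefore undergo a triangular transformation with diagonal entries $e^{\eta z_q}$, and both determinants are multiplied by $e^{\eta\,\mathbf n\cdot\mathbf a}$. Also $f_\nu$ increases by $Ns_\nu\eta$. It follows that $\tau_{\mathbf n}$ and

$$v_{\mathbf n}:=\tau_0(f_\nu\Delta_{\mathbf n}-\Delta_{\mathbf n}^*)-s_\nu\tau_{\mathbf n}'$$

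lie in $W_{\mathbf n\cdot\mathbf a}$.

*iii) The equation.* On a plaquette, apply the Desnanot-Jacobi identity to $\hat{\tilde\Delta}$, using its two new rows and its last two columns:

$$\Delta\,\hat{\tilde\Delta}=\pm\big(\tilde\Delta\,\hat\Delta^*-\tilde\Delta^*\hat\Delta\big).$$

After multiplication by $\tau_0^2$ this is (3.1) with $\mu=\pm1$.

*iv) Initial values.* By ii), $L_q^{-1}\mathbf e_1$ has a simple pole at $z_q$, with nonzero residue in $\ker L_q(z_q)$. So $\tau_{q-1}\psi^q_{q-1}$ is a nonzero element of $W_{c_q}$ that vanishes on $X_q$, and $\psi^q_{q-1}\propto\tau_q/\tau_{q-1}$. At $\mathbf n_p$ we have $S=\{1,\dots,p\}$. The matrix is then triangular, so $\Delta\propto\tau_p/\tau_0$, while $\Delta^*=0$.

*v) Nondegeneracy and uniqueness.* Every staircase from $0$ to $\mathbf n_J$ is reached from the given one by flips, and every plaquette of $B$ has two sides on such a staircase. By Proposition 3.1, the finitely many flips needed are all nondegenerate for generic data. Each flip has a unique result. By induction the functions (4.2) coincide with these results, and so does any other nondegenerate solution. ∎

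For $d=J=3$ the theorem says that the two sequences of three flips around a cube agree. The system is thus multidimensionally consistent with respect to staircase data. Such data are the appropriate ones, since (2.5) does not involve $f$ or $\hat{\tilde f}$. In the LL class this consistency is to be expected from Odesskii's refactorisation of matrix theta functions [15] and the gauge equivalence in [18].

The formula also controls the degrees. Put

$$\lambda=\sum_{q\in S}q-\frac{\nu(\nu+1)}2\ \le\ \frac{J^2}4 .$$

This is the number of flips that move the steps in $S$ to the front, and hence reach $\mathbf n$.

**Proposition 4.2.** *The point $(u_{\mathbf n}:v_{\mathbf n})$ is given by polynomials of degree at most $2N\lambda+1$ in the coordinates of the initial data. The degrees grow at most quadratically, so the algebraic entropy vanishes in every rank.*

The proof is in Appendix B.

## 5 Commuting operators and Mokhov's system

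### 5.1 Case of general N

A *pair of rank $N$* consists of commuting operators $P=\partial^{2N}+\cdots$ and $Q=-2\partial^{3N}+\cdots$, where $\partial=d/dt$ and the coefficients lie in $\mathbb C[[t]]$, such that $Q^2=4P^3-g_2P-g_3$. An *eigenfunction at $a$* is a solution of $P\phi=\wp(a)\phi$, $Q\phi=\wp'(a)\phi$. If $\phi(0)\neq0$, it defines a *Darboux transformation* to a new pair (cf. [7, 10]):

$$
D=\partial-\dot\phi/\phi,\qquad \tilde PD=DP,\qquad\tilde QD=DQ . \tag{5.1}
$$

A *Darboux lattice* on $B$ has a pair at each vertex and a Darboux transformation at $a_i$ on each edge of direction $i$, with $\hat D_1D_2=\tilde D_2D_1$ around each plaquette.

Let $\mathbb K$ be the field of elliptic functions of $x$. Let $\mathcal L(X)\subset\mathbb K$ be the space of functions with poles bounded by a divisor $X$. The next lemma belongs to the standard spectral theory [5, 8, 9, 10]. Appendix C proves it in the form we need.

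**Lemma 5.1.** *The solutions in $\mathbb K[[t]]$ of $P\psi=\wp(x)\psi$, $Q\psi=\wp'(x)\psi$ form the kernel of an operator $R=\sum_{j=0}^Nr_j\partial^{N-j}$ with $r_0=1$. The pair determines an effective divisor $X$ of degree $N$, not containing $0$, with the following properties.*

*(a) At $t=0$ we have $r_1,\dots,r_{N-1}\in\mathcal L(X)$, while $r_N\in\mathcal L(X+[0])$ has a pole at $0$. All Taylor coefficients in $t$ of the $r_j$ are regular outside $X\cup\{0\}$.*

*(b) If $a\notin X\cup\{0\}$, the values $\phi(0),\dots,\phi^{(N-1)}(0)$ of an eigenfunction at $a$ can be prescribed freely, and $R\phi|_{t=0}$ vanishes at $x=a$.*

*(c) Under (5.1), the function $R\phi|_{t=0}$ has divisor $\tilde X+[a]-X-[0]$.*

Put $G=R\phi/\phi$. The monic operators $\tilde RD$ and $(D-\dot G/G)R$ have order $N+1$, and both annihilate $\ker R$ and $\phi$. They are therefore equal. Their coefficients of $\partial^N$ give $\dot G/G=r_1-\tilde r_1$, so

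$$
\tilde RD=(D+\tilde r_1-r_1)\,R . \tag{5.2}
$$

On a plaquette of a Darboux lattice, let $\phi_2$ span $\ker D_2$. Then $\tilde\phi_2=D_1\phi_2$ is nonzero, since $a\not\equiv b$, and it spans $\ker\tilde D_2$. Apply (5.2) for $D_1$ and for $D_2$ to $\phi_2$, and subtract:

$$
\frac{\tilde R\,\tilde\phi_2}{R\,\phi_2}=\tilde r_1-\hat r_1+(D_1-D_2). \tag{5.3}
$$

The last term is a function of $t$ alone. By (c), the left side at $t=0$ has divisor $X+\hat{\tilde X}-\tilde X-\hat X$. Hence (5.3) is the spin-zero equation (2.5), with $f=r_1|_{t=0}$.

We call a solution *of Darboux type* if, after one common translation of $x$, its fields are the data $(X,\,r_1|_{t=0})$ of a Darboux lattice. To recognise such solutions, define along a staircase $f_p^{(0)}=1$, $f_p^{(1)}=f_p$, and for $1\le k\le p$

$$
f_p^{(k+1)}(x)=\sum_ih_{p,i}\,f^{(k)}_{p-1}(x_{p,i})\,\zeta(x-x_{p,i}),\qquad I_p^k=\sum_ih_{p,i}\,f^{(k)}_{p-1}(x_{p,i}).
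$$

**Theorem 5.2.** *A nondegenerate spin-zero solution on $B$ is of Darboux type if and only if*

$$
I_p^k=0\qquad\text{for }1\le p\le J,\quad1\le k\le\min(p,N-2) \tag{5.4}
$$

*along one staircase spanning $B$. In that case (5.4) holds along all of them. Such solutions exist for every $N$ and $B$.*

*Proof of necessity.* Compare the coefficients of $\partial^{N-k}$ in (5.2) at $t=0$. Since $X$ and $\tilde X$ are disjoint, there are constants $c_{kj}$ such that

$$
\tilde r_1\,r_k-\tilde r_{k+1}-\sum_{j\le k}c_{kj}\,\tilde r_j\quad\text{is regular on }\tilde X\qquad(0\le k\le N-1). \tag{5.5}
$$

Let $E_p^k$ be the span of $r_0,\dots,r_k$ at the vertex $\mathbf n_p$ and $t=0$. Then $f_p^{(1)}\in E_p^1$. Suppose that $f^{(k)}_{p-1}\in E^k_{p-1}$ with $k\le N-2$. By (5.5), $f_p^{(k+1)}$ has the same residues as an element of $E_p^{k+1}\subset\mathcal L(X_p)$. Their sum $I_p^k$ therefore vanishes, and $f_p^{(k+1)}\in E_p^{k+1}$. Induction on $k$ gives (5.4) along any staircase. ∎

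Sufficiency and existence are proved in Appendix C.

### 5.2 Case N=3

Mokhov's system [11] describes the deformation of rank 3 pairs by the KP equation, as the KN equation does in rank 2. When $\phi$ evolves by the KP linear problem, (5.1) is compatible with this deformation [7, 10], and so it is a Bäcklund transformation of the system. We read the conjecture of [6] as the statement that the lattice system is the permutability condition for these transformations, that is, that its solutions are of Darboux type.

For $N=2$ the conditions (5.4) are empty, in agreement with [1]. For $N=3$ there is one condition per edge.

**Corollary 5.3.** *A nondegenerate spin-zero solution of rank 3 is of Darboux type if and only if*

$$
\sum_{i,j=1}^3\tilde h_i\,\zeta(\tilde\xi_i-\xi_j-\alpha)\,h_j=0, \tag{5.6}
$$

*or its counterpart in the relevant direction, holds on each edge of one staircase. It then holds on every edge of $B$.*

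The function $f$ is not constant on $\tilde X$, so (5.6) and $\sum\tilde h_i=0$ determine $\tilde h$ up to scale. On a staircase of $J$ steps the solutions of Darboux type thus depend on $2J+3$ parameters. By Theorem 4.1 the general solution depends on $3J+3$. In the sense stated, the conjecture fails for the full rank 3 system and holds for its invariant subsystem (5.6).

**Remark 2.** The invariance of (5.6) can also be seen directly. Normalise $\mu F=\tilde f-\hat f$. The elliptic functions $fF$ and $\hat{\tilde f}F$ have poles only on $\tilde X\cup\hat X$. By the residue theorem, the sum in (5.6) takes equal values on the two edges leaving the base of a plaquette, and equal values on the two edges entering the opposite vertex.

## 6 Discussion

Both classes of the scheme [6] are governed in every rank by the identity (2.5). This identity has the rational form (3.2) and the generic solution (4.2), and its derivation needs no hyperdeterminants. From rank 3 on, the spin-zero class is strictly larger than the class that comes from commuting operators, and (5.4) describes the difference exactly.

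Our results concern nondegenerate configurations. We have not shown that the degree bound is sharp, nor treated periodic boundary conditions. The relation with Mokhov's system is established through Bäcklund transformations, and the continuum limit of the full spin-zero system remains to be identified.

## Appendix A. Proof of Proposition 3.1

The flip is rational by (3.2), and on nondegenerate plaquettes the reverse flip inverts it. In each class the space of data is irreducible, and nondegeneracy is a Zariski open condition. It therefore suffices to find one nondegenerate plaquette in each class.

Any $\tau,\tilde\tau,\hat\tau,\hat{\tilde\tau}$ with $4N$ distinct zeros give such a plaquette, on taking $\hat h=H$ and $\tilde h=K$. Since $\sum(H_l+K_l)=0$, it is of spin zero exactly when

$$
\sum_lH_l=\sum_l\frac{\tau(\hat x_l)\,\hat{\tilde\tau}(\hat x_l)}{\tilde\tau(\hat x_l)\,\hat\tau'(\hat x_l)}
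$$

vanishes. Fix $\tilde\tau,\hat\tau$ with $2N$ distinct zeros. By (I), the sum is a nondegenerate bilinear form in $(\tau,\hat{\tilde\tau})$. A generic pair therefore gives a plaquette of the LL class.

The zero set $Z$ of this form is an irreducible hypersurface in $\mathbb P^{N-1}\times\mathbb P^{N-1}$, and it projects onto each factor. So at a generic point of $Z$ both functions have simple zeros outside $\tilde X\cup\hat X$.

It remains to exclude a common zero of $\tau$ and $\hat{\tilde\tau}$. The pairs with a common zero form a proper closed subvariety $Z'$. It is irreducible, being the image of a $\mathbb P^{N-2}\times\mathbb P^{N-2}$ bundle over the curve. If $Z\subset Z'$, then $Z=Z'$. But let both functions vanish at $\hat x_1,\dots,\hat x_{N-1}$. By (I) neither vanishes at $\hat x_N$, so this pair lies in $Z'\setminus Z$. Hence $Z\not\subset Z'$. ∎

## Appendix B. Proof of Proposition 4.2

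Suppose first that every step has its own direction. Then the poles in (4.1) are simple. After rescaling the rows we have $\psi_p^q=\varrho_p^q/\tau_p$, with $\varrho^q_p\in W_{c_p+z_q}$ and $\varrho_{q-1}^q=\tau_q$. For $1\le p<q$ and $z=z_q$, condition (4.3) reads

$$
\tau_{p-1}\varrho_p=v_p\,\varrho_{p-1}-\tau_p\,\varsigma+s_p\,(\tau_p'\varrho_{p-1}-\tau_p\,\varrho_{p-1}'),\qquad\varsigma\in W_{c_{p-1}+z}.
$$

This is a square linear system for $(\varrho_{p-1},\varsigma)$. Its determinant is a form of degree $2N$ in $(\tau_p,v_p)$.

For $z\not\equiv z_p$ this form vanishes exactly when $\tau_p$ and $v_p+s_p\tau_p'$ have a common zero. This is clear if $\tau_p=0$. Otherwise a kernel vector is a nonzero $\varrho\in W_{c_{p-1}+z}$ for which $(v_p+s_p\tau_p')\varrho/\tau_p$ is entire. Without a common zero, $\varrho/\tau_p$ would be entire, which forces $\varrho=0$. With a common zero there are at most $N-1$ linear conditions on $\varrho$.

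Up to scale, only finitely many forms of degree $2N$ have a given zero set. By continuity in $z$, the determinant is therefore proportional to a single form $\mathcal R_p$ independent of $z$. Cramer's rule gives

$$\varrho_p^q=\frac{\pi_p^q}{\mathcal R_{p+1}\cdots\mathcal R_{q-1}},$$

where $\pi_p^q$ is a homogeneous polynomial of degree $2N(q-p-1)+1$ in the data. Put $\pi^q_p=0$ for $p\ge q$.

Multiply row $q$ by $\mathcal R_1\cdots\mathcal R_{q-1}$, and take the factor $\mathcal R_1\cdots\mathcal R_p$ out of column $p$. For $\nu\ge1$, and up to a common factor independent of $x$, (4.2) becomes

$$
\tau_{\mathbf n}=\frac{|\pi_0,\dots,\pi_{\nu-1}|}{\tau_1\cdots\tau_{\nu-1}},\qquad
f_{\mathbf n}\tau_{\mathbf n}=\frac{(v_\nu+s_\nu\tau_\nu')\,|\pi_0,\dots,\pi_{\nu-1}|-\mathcal R_\nu\,\tau_{\nu-1}\,|\pi_0,\dots,\pi_{\nu-2},\pi_\nu|}{\tau_1\cdots\tau_\nu}.
$$

Both expressions are homogeneous of degree $2N\lambda+1$. The coordinates $u_{\mathbf n},v_{\mathbf n}$ are linear combinations of their values at $N$ generic points $y_i$. Their denominators therefore divide $\prod_{p,i}\tau_p(y_i)$. A second choice of points gives a coprime product, so the coordinates are polynomials.

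In the general case, perturb the $z_q$ to distinct values. The flips leading to $\mathbf n$ interchange only steps whose original parameters differ. Normalised by $\hat f=\tilde f-\mu F$, they express $(u_{\mathbf n}:v_{\mathbf n})$ by a polynomial vector $U$ that depends continuously on the parameters and is nonzero at the original ones. For the perturbed parameters, $U\wedge V=0$ for a polynomial vector $V$ of degree $2N\lambda+1$. Scale $V$ to have norm one and pass to a convergent subsequence. The limit gives the claim. ∎

## Appendix C. Proofs of Lemma 5.1 and Theorem 5.2

*Proof of Lemma 5.1.* Let $\mathcal D=\mathbb C[[t]][\partial]$ and $\mathcal M=\mathcal D/t\mathcal D$. The classes $w_n$ of $\partial^n$ form a basis of $\mathcal M$. Right multiplication by $P$ and $Q$ makes $\mathcal M$ a module over $A=\mathbb C[\wp,\wp']$. Through $m\mapsto(m\psi)(0)$, eigenfunctions correspond to $A$-linear maps from $\mathcal M$ to $\mathbb K$, or to the residue field at $a$.

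A function with a pole of order $e$ at $0$ raises the order of an operator by $Ne$. So $w_0,\dots,w_{N-1}$ generate a free submodule $\mathcal M_0$, in which every order occurs except $N,\dots,2N-1$. Hence $\dim\mathcal M/\mathcal M_0=N$, and these elements form a $\mathbb K$-basis of $\mathcal M\otimes\mathbb K$.

Let $X$ be the divisor of $\mathcal M/\mathcal M_0$, that is, its support counted with lengths. Away from $0$, the coordinates of any element of $\mathcal M$ have poles bounded by $X$. The dual basis gives eigenfunctions $\psi_1,\dots,\psi_N$ whose Wronskian matrix at $t=0$ is the identity. Set

$$R\psi=\frac{\mathrm{Wr}(\psi_1,\dots,\psi_N,\psi)}{\mathrm{Wr}(\psi_1,\dots,\psi_N)} .$$

Then $\sum_jr_j|_{t=0}\,w_{N-j}=0$. Comparing orders in this relation gives the behaviour at $0$, and (a) follows. Part (b) holds because $\mathcal M$ and $\mathcal M_0$ agree near $a$.

For (c), the map $m\mapsto mD$ embeds $\tilde{\mathcal M}$ in $\mathcal M$ as the kernel of $m\mapsto(m\phi)(0)$. Thus $\mathcal M/\tilde{\mathcal M}_0$ has divisor $\tilde X+[a]$. The determinant of $\tilde w_0,\dots,\tilde w_{N-1}$ in the basis $w_0,\dots,w_{N-1}$ therefore has divisor $\tilde X+[a]-X$ away from $0$. It equals $\mathrm{Wr}(D\psi_1,\dots,D\psi_N)=\pm R\phi/\phi$ at $t=0$, and by (a) it has a simple pole at $0$. ∎

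We use Sato's theorem in the following form [12, Appendix].

*Let $\mathcal W\subset\mathbb C((\kappa^{-1}))$ be a linear complement to $\kappa^{-1}\mathbb C[[\kappa^{-1}]]$. There is a pseudodifferential operator $\mathcal S=1+O(\partial^{-1})$ over $\mathbb C[[t]]$ such that $m\mapsto(m\,\mathcal Se^{\kappa t})|_{t=0}$ maps $\mathcal M$ bijectively onto $\mathcal W$. If $c(\kappa)\mathcal W\subset\mathcal W$, then $\mathcal Sc(\partial)\mathcal S^{-1}$ is a differential operator.*

*Proof of sufficiency in Theorem 5.2.* Translate $x$ so that no $X_{\mathbf n}$ contains $0$ or any $a_i$. Unless derivatives are taken, the $r_j$ are evaluated at $t=0$.

*i) Flags.* By (I), the map $T_pg=(h_{p,i}\,g(x_{p,i}))_i$ is an isomorphism $\mathcal L(X_{p-1})\to\mathbb C^N$. The residue map $\operatorname{res}:\mathcal L(X_p)\to\mathbb C^N$ has the constants as its kernel. We construct complete flags $\mathbb C=E_p^0\subset\dots\subset E_p^{N-1}=\mathcal L(X_p)$ with

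$$
E_p^1=\langle1,f_p\rangle,\qquad\operatorname{res}E_p^{k+1}=T_pE_{p-1}^k\quad(0\le k\le N-2). \tag{C.1}
$$

By (5.4), the functions $f_p^{(k)}$ with $k\le\min(p+1,N-1)$ are elliptic. They are linearly independent by induction on $p$, since $\operatorname{res}f_p^{(k+1)}=T_pf_{p-1}^{(k)}$. At $p=J$, complete their successive spans to a flag. Define the earlier flags by the second relation in (C.1). Downward induction gives $E_p^k=\langle f_p^{(0)},\dots,f_p^{(k)}\rangle$ for $k\le\min(p+1,N-1)$, which includes the first relation.

*ii) The first pair.* Choose a basis $\epsilon_0=1,\epsilon_1,\dots,\epsilon_{N-1}$ adapted to $E_0$. Choose $\epsilon_N\in\mathcal L(X_0+[0])$ with residue $-1$ at $0$. Let $\mathbf b_l$ be the residue of the vector $(\epsilon_N,\dots,\epsilon_1)$ at $x_{0,l}$. The $\mathbf b_l$ form a basis of $\mathbb C^N$, because a combination of $\epsilon_1,\dots,\epsilon_N$ without poles on $X_0$ is constant, hence trivial.

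Consider the vectors $(m_0,\dots,m_{N-1})$ of elliptic functions whose poles other than $0$ are simple, lie on $X_0$, and have residue in $\mathbb C\mathbf b_l$ at $x_{0,l}$. Let $\mathcal W$ be the $A$-module of their expansions $\sum_jm_j(\kappa^{-N})\,\kappa^j$ at $x=0$.

The polynomial part in $\kappa$ records the principal parts and constant terms of the $m_j$ at $0$. These can be prescribed freely, and they determine the vector, because the residue theorem then fixes the multiples of the $\mathbf b_l$. So Sato's theorem applies and gives the pair

$$P=\mathcal S\,\wp(\partial^{-N})\,\mathcal S^{-1},\qquad Q=\mathcal S\,\wp'(\partial^{-N})\,\mathcal S^{-1},$$

with $\mathcal M\cong\mathcal W$ as $A$-modules.

The space $\mathcal W$ contains $w_j^\circ=\kappa^j$ for $0\le j<N$, and $w_N^\circ=-\sum_{j<N}\epsilon_{N-j}\kappa^j=\kappa^N+\cdots$. These differ from the images of $w_0,\dots,w_N$ by a constant unitriangular matrix. Hence the divisor of the pair is $X_0$, and $r_k\in\epsilon_k+\langle\epsilon_0,\dots,\epsilon_{k-1}\rangle$. The coefficients of $R$ thus generate the flag $E_0$.

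*iii) The staircase.* Suppose that the pair at $\mathbf n_{p-1}$ has divisor $X=X_{p-1}$ and flag $E_{p-1}$. Then $r_0,\dots,r_N$ is a basis of $\mathcal L(X+[0])$. Let $\Gamma=\sum_j\gamma_jr_{N-j}$ be an elliptic function with divisor $X_p+[z_p]-X-[0]$. Its pole at $0$ gives $\gamma_0\ne0$.

Take the eigenfunction at $z_p$ with $\phi^{(j)}(0)=\gamma_j$ for $j<N$. The difference $R\phi|_{t=0}-\Gamma$ is constant and vanishes at $z_p$, so it is zero. By (c), the transformed pair has divisor $X_p$.

Let $h'=\operatorname{res}\tilde r_1$. By (5.5) and the residue theorem, $\sum_ih_i'\,g(x_{p,i})=0$ for all $g\in E_{p-1}^{N-2}$. By (C.1), $h_p$ satisfies the same $N-1$ independent conditions. Hence $h'=c\,h_p$. If $c=0$, then (5.5) shows successively that $\tilde r_2,\dots,\tilde r_N$ are regular on $X_p$. The function $\tilde r_N$ would then have a single simple pole, which is impossible. So $c\neq0$, and (5.5) with (C.1) shows that the new flag is $E_p$.

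*iv) The box.* Suppose that $D_1$ at $a$ and $\tilde D_2$ at $b$ realise the fields on two sides of a plaquette. The kernel of $\tilde D_2D_1$ is a two-dimensional $A$-module supported at $a$ and $b$. It therefore contains an eigenfunction $\phi_2$ at $b$, and $\tilde\phi_2=D_1\phi_2$ spans $\ker\tilde D_2$. By Lemma 5.1, at $t=0$

$$
R\phi_2=\frac{\varrho(x)\,\sigma(x-b)}{\tau(x)\,\sigma(x)},\qquad\tilde R\tilde\phi_2=\mu\,\frac{\hat{\tilde\tau}(x)\,\sigma(x-b)}{\tilde\tau(x)\,\sigma(x)},
$$

where $\mu\ne0$ and $\varrho$ lies in the same space as $\hat\tau$. Apply (5.2) for $D_1$ to $\phi_2$ and take residues on $\tilde X$. The result is (3.3) with $\varrho$ in place of $\hat\tau$, so $\varrho$ is a nonzero multiple of $\hat\tau$.

Thus $R\phi_2|_{t=0}$ has a pole at $0$, which means $\phi_2(0)\neq0$. This defines $D_2$, and right division gives $\tilde D_2D_1=\hat D_1D_2$. The kernel of $\hat D_1$ is $D_2\ker D_1$, so $\hat D_1$ is a Darboux transformation at $a$. The new pair has divisor $\hat X$ by (c). By (5.3), the residues of $\hat r_1$ are proportional to $H$, and hence to $\hat h$.

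Repeated flips fill $B$, and the result does not depend on their order. Indeed, the kernels of the products $D_p\cdots D_1$ along the staircase induce a flag in each generalised eigenspace of $\ker D_J\cdots D_1$. Flips preserve these flags. The flags determine the kernel of the monic operator leading from $0$ to any vertex, and hence the operator itself. ∎

*Proof of existence.* Choose the $\tau_p$ and the flag $E_0$. Then (C.1) determines first $h_p$, up to scale, and then $E_p$, from $E_{p-1}$. For a generic flag $E_{p-1}$, the vector $h_p$ is a generic vector with sum zero. The map $E_{p-1}\mapsto E_p$ is injective where all $h_{p,i}\ne0$, so it is birational.

Data obtained in this way satisfy (5.4), by the induction in the proof of necessity. By i), all data that satisfy (5.4) arise in this way, provided the zeros are simple, adjacent $X_p$ are disjoint and all $h_{p,i}\neq0$. Such data therefore form an irreducible variety $Y$, on which each triple $\tau_{p-1},(\tau_p,f_p),\tau_{p+1}$ takes generic values.

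By Proposition 3.1, each flip is nondegenerate at a generic point of $Y$. Steps ii)–iv) and the necessity argument show that a nondegenerate flip preserves (5.4), and so does its reverse. Each flip therefore maps $Y$ birationally onto the corresponding variety for the new staircase. A generic point of $Y$ thus has all the required flips nondegenerate. Different sequences of flips agree as rational maps by Theorem 4.1, so this point gives a nondegenerate solution on $B$. ∎

## References

[1] V. E. Adler, Bäcklund transformation for the Krichever-Novikov equation, *Int. Math. Res. Notices* (1998), no. 1, 1–4.

[2] V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* 233 (2003) 513–543.

[3] A. A. Akhmetshin, I. M. Krichever and Yu. S. Volvovski, Elliptic families of solutions of the Kadomtsev-Petviashvili equation and the field elliptic Calogero-Moser system, arXiv:hep-th/0203192.

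[4] A. Berenstein, S. Fomin and A. Zelevinsky, Parametrizations of canonical bases and totally positive matrices, *Adv. Math.* 122 (1996) 49–149.

[5] I. Burban and A. Zheglov, Fourier-Mukai transform on Weierstrass cubics and commuting differential operators, arXiv:1602.08694.

[6] N. Delice, F. W. Nijhoff and S. Yoo-Kong, On elliptic Lax systems on the lattice and a compound theorem for hyperdeterminants, arXiv:1405.3927. Numbering refers to the arXiv text.

[7] A. Kasman, Darboux transformations from n-KdV to KP, *Acta Appl. Math.* 49 (1997) 179–197.

[8] I. M. Krichever, Commutative rings of ordinary linear differential operators, *Funct. Anal. Appl.* 12 (1978) 175–185.

[9] I. M. Krichever and S. P. Novikov, Holomorphic bundles over algebraic curves and non-linear equations, *Russian Math. Surveys* 35:6 (1980) 53–79.

[10] G. A. Latham and E. Previato, Darboux transformations for higher-rank Kadomtsev-Petviashvili and Krichever-Novikov equations, *Acta Appl. Math.* 39 (1995) 405–433.

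[11] O. I. Mokhov, Commuting differential operators of rank 3, and nonlinear differential equations, *Math. USSR-Izv.* 35 (1990) 629–655.

[12] M. Mulase, Category of vector bundles on algebraic curves and infinite dimensional Grassmannians, *Int. J. Math.* 1 (1990) 293–342.

[13] F. W. Nijhoff and N. Delice, On elliptic Lax pairs and isomonodromic deformation systems for elliptic lattice equations, arXiv:1605.00829.

[14] F. W. Nijhoff, O. Ragnisco and V. B. Kuznetsov, Integrable time-discretisation of the Ruijsenaars-Schneider model, *Commun. Math. Phys.* 176 (1996) 681–700.

[15] A. Odesskii, Set-theoretical solutions to the Yang-Baxter relation from factorization of matrix polynomials and θ-functions, arXiv:math/0205051.

[16] Y. Ohta, R. Hirota, S. Tsujimoto and T. Imai, Casorati and discrete Gram type determinant representations of solutions to the discrete KP hierarchy, *J. Phys. Soc. Japan* 62 (1993) 1872–1886.

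[17] P. Sun, C. Zhang and F. W. Nijhoff, On consistency around a 3×3×3 cube and Q3 analogue of the lattice Boussinesq equation, arXiv:2601.05565.

[18] A. Zabrodin and A. Zotov, Field analogue of the Ruijsenaars-Schneider model, arXiv:2107.01697.
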